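\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}

\begin{document}

\title[The basin of a model for the secant map]{On the basin of attraction of a model for the secant map: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a critical three-cycle, the third iterate of the secant map is modelled by $T_{a,d}(x,y)=(y-a(x+y)^d,\,y-2a(x+y)^d)$. Fontich, Garijo and Jarque described the basin of attraction of the origin for this map, and its boundary, for all $d\ge2$ and $a\ne0$. We give a short proof of their theorem. For $d$ even it rests on the fact that the image of the basin is convex. For $d$ odd it reduces to sign conditions on a few regions bounded by straight lines. No series expansion and no center manifold is needed.
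\end{abstract}

\maketitle

\section{Introduction}

A root-finding algorithm can be viewed as a dynamical system, and one would like to know which initial conditions fail to lead to a root. For the secant method applied to a real polynomial $p$, the system is the plane map
\[
S_p(x,y)=\Big(y,\ y-p(y)\,\frac{x-y}{p(x)-p(y)}\Big).
\]
The local extrema of $p$ are one source of failure. If $p'(c)=0$ and $p(c)p''(c)\neq0$, then the extension of $S_p$ to infinity has the \emph{critical three-cycle} $(c,c)\mapsto(c,\infty)\mapsto(\infty,c)\mapsto(c,c)$, which attracts some orbits. See Bedford and Frigge \cite{BF18} and Garijo and Jarque \cite{GJ19}.

To study these orbits when $p$ has degree $d+1$, Fontich, Garijo and Jarque \cite{FGJ24a} truncated the expansion of $S_p^3$ at $(c,c)$ and arrived at the model
\begin{equation}\label{eq:T}
T_{a,d}(x,y)=\big(y-a(x+y)^d,\ y-2a(x+y)^d\big),\qquad d\ge2,\quad a\ne0.
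\end{equation}
The origin is a fixed point with eigenvalues $0$ and $1$. We write $W^s(0)$ for its stable manifold, the one associated with the eigenvalue $0$ (see Section \ref{sec:prelim}), and
\[
\A_{a,d}(0)=\{z\in\R^2\mid T_{a,d}^n(z)\to(0,0)\}
\]
for its basin of attraction. The main result of \cite{FGJ24a} is the following.

\begin{thmA}[Fontich, Garijo and Jarque]
Let $d\ge 2$ be an integer and $a\neq0$.
\begin{enumerate}
\item[(a)] For $d$ even, $\A_{a,d}(0)$ is compact and homeomorphic to a closed disk, and $\partial\A_{a,d}(0)=W^s(0)$.
\item[(b)] For $d$ odd and $a>0$, $\A_{a,d}(0)$ is open, simply connected and unbounded. The map has a hyperbolic two-cycle $\{p_0,p_1\}$ which, together with its whole stable manifold, lies in $\partial\A_{a,d}(0)$.
\item[(c)] For $d$ odd and $a<0$, $\A_{a,d}(0)=W^s(0)$, and this set is unbounded.
\end{enumerate}
\end{thmA}

The only earlier proof we know is the original one. It starts from the Taylor series of the stable and center manifolds. Part (a) then uses the positivity of the coefficients, the Vivanti--Pringsheim theorem and estimates on both sides of the stable manifold. Parts (b) and (c) require a detailed study of the images and preimages of a hexagon, a thin triangle and several curvilinear regions. The companion paper \cite{FGJ24b} builds on (b) to find homoclinic points and chaotic dynamics in the boundary of the basin.

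The purpose of this note is to prove Theorem A without these computations. In case (a) we show that the image of the basin is convex. This gives the disk at once, and a dilation of the convex set identifies the boundary. In case (b) the map $-T_{1,d}$ takes a form in which both coordinates are visibly monotone on the two regions that matter. In case (c) a single quadratic inequality does the work. Our only external tools are the stable manifold theorem and the Hartman--Grobman theorem.

We use no result of \cite{FGJ24a}, but we keep several of its ideas. These are the normalization and the inverse branches of Section \ref{sec:prelim}, Lemma \ref{lem:sign} (a variant of Lemma 4.3 in the arXiv version), and the recovery of the basin in (a) from two preimages of one piece. We also keep the plan for (b): follow the unstable manifold of the cycle into the basin, and follow the stable manifold to infinity inside a quadrant. Three other devices are classical. The set iteration in Proposition \ref{prop:convex} is the usual one for maximal invariant sets in control theory, where it preserves convexity because the map is linear \cite{GT91}. The proof of Proposition \ref{prop:square} uses LaSalle's invariance argument, and Section \ref{sec:c} ends with a shooting argument in the manner of Wa\.zewski.

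Section \ref{sec:prelim} fixes the notation and recalls the definition of $W^s(0)$. Sections \ref{sec:a}, \ref{sec:b} and \ref{sec:c} contain the proofs of (a), (b) and (c), and can be read independently.

\section{Preliminaries and the stable manifold of the origin}\label{sec:prelim}

For $\rho\neq0$ we have $T_{a,d}(\rho z)=\rho\,T_{a\rho^{d-1},d}(z)$. Up to a linear conjugacy we may therefore take $a=1$ in cases (a) and (b), and $a=-1$ in case (c). We abbreviate $T=T_{a,d}$ and $\A=\A_{a,d}(0)$, and note that $T^{-1}(\A)=\A$.

Throughout, $u$ stands for $x+y$. Given $z=(x,y)$, we put $z_n=(x_n,y_n)=T^n(z)$ and $u_n=x_n+y_n$. Then
\begin{equation}\label{eq:rec}
u_{n+1}=2y_n-3a\,u_n^d,\qquad y_{n+1}=y_n-2a\,u_n^d .
\end{equation}

Let $a=1$. The equation $T(x,y)=(X,Y)$ is equivalent to $y=2X-Y$ and $u^d=X-Y$. Hence, for $d$ odd, $T$ is a homeomorphism of $\R^2$. For $d$ even, $T$ maps each of the half-planes $\{u\ge0\}$ and $\{u\le0\}$ homeomorphically onto
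\[
H=\{(x,y)\mid y\le x\},
\]
and sends the line $\{u=0\}$ onto the diagonal $\partial H$. We denote the two inverse branches by $G_\pm:H\to\{\pm u\ge0\}$. They agree on the diagonal.

The eigenvalues of $DT(0)$ are $0$ and $1$, and the kernel is the $x$-axis. We recall the strong stable manifold theorem, which does not require invertibility \cite[Theorem 5.1]{HPS77}. For each $\theta\in(0,1)$, the points whose orbits stay near the origin and are $O(\theta^n)$ form, near the origin, a $C^1$ graph over the $x$-axis, tangent to that axis. These graphs are nested, so their germ does not depend on $\theta$. This germ is the local stable manifold, and $W^s(0)$ is the set of points whose orbits eventually lie on it. Thus, for any fixed $\theta\in(0,1)$,
\begin{equation}\label{eq:Ws}
z\in W^s(0)\quad\Longleftrightarrow\quad z_n=O(\theta^n).
\end{equation}
In particular $W^s(0)\subset\A$.

\section{Proof of Theorem A(a): The case $d$ even and $a=1$}\label{sec:a}

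We study the set $K=\A\cap H$. It satisfies $T(K)\subset K$, and it determines the basin, since
\begin{equation}\label{eq:double}
\A=T^{-1}(K)=G_+(K)\cup G_-(K).
\end{equation}
We first describe $\A$ by inequalities, then prove that $K$ is convex, and finally find an open set inside $\A$.

\begin{lemma}\label{lem:sign}
A point belongs to $\A$ if and only if $y_n\ge0$ for all $n\ge0$. In particular $\A$ is closed, and
\begin{equation}\label{eq:parabola}
2u^d\le y\qquad\text{on }\A.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rec} the sequence $y_n$ is non-increasing, so it is non-negative if it tends to $0$. Conversely, if it is non-negative then it converges. Hence $2u_n^d=y_n-y_{n+1}\to0$, and $2y_n=u_{n+1}+3u_n^d\to0$. Inequality \eqref{eq:parabola} is the condition $y_1\ge0$.
\end{proof}

\begin{proposition}\label{prop:convex}
The set $K$ is compact and convex, and $(y,y)\in K$ whenever $(x,y)\in K$.
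\end{proposition}

\begin{proof}
Let $K_0=\{0\le y\le x\}$ and $K_{n+1}=K_n\cap T^{-1}(K_n)$. Since $T(\R^2)=H$, Lemma \ref{lem:sign} gives $K=\bigcap_n K_n$. On the closed set $K$ we have $2u^d\le y\le u$, so $0\le y\le x\le u\le1$ and $K$ is compact.

Call a set $C\subset K_0$ \emph{admissible} if it is convex and contains $(y,y)$ whenever it contains $(x,y)$. The set $K_0$ is admissible, and so is any intersection of admissible sets. It is therefore enough to show that $C'=C\cap T^{-1}(C)$ is admissible when $C$ is.

We claim that $(x,y)\in C'$ if and only if there is $t\in\R$ with
\begin{equation}\label{eq:lift}
(x,y)\in C,\qquad (y-t,\,y-2t)\in C,\qquad t\ge(x+y)^d.
\end{equation}
If $(x,y)\in C'$, take $t=(x+y)^d$. Conversely, if \eqref{eq:lift} holds, then $T(x,y)$ lies on the segment from $(y,y)$ to $(y-t,y-2t)$, and both endpoints belong to $C$. This proves the claim.

Conditions \eqref{eq:lift} define a convex subset of $\R^3$, so its projection $C'$ is convex. Moreover, if $(x,y,t)$ satisfies \eqref{eq:lift} then so does $(y,y,t)$, because $0\le2y\le x+y$.
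\end{proof}

\begin{lemma}\label{lem:U}
The open set $U=\{3u^d<y<1/36\}$ is contained in $\A$.
\end{lemma}

\begin{proof}
For $z\in U$, \eqref{eq:rec} gives $0<u_1\le2y$ and $y/3<y_1\le y$. Hence $3u_1^d\le12y^2<y/3<y_1$, and $T(U)\subset U$. Since $y>0$ on $U$, Lemma \ref{lem:sign} applies.
\end{proof}

\begin{proof}[Proof of Theorem A(a)]
\emph{The basin is a disk.} The open set $U$ contains $(t,t)$ for all small $t>0$. So the compact convex set $K$ has interior points, and is a closed disk. For the same reason $J=K\cap\partial H$ is a non-degenerate segment in its boundary. By \eqref{eq:double}, $\A$ is the union of the closed disks $G_+(K)$ and $G_-(K)$, which meet exactly along the common boundary arc $G_+(J)=G_-(J)$. Hence $\A$ is homeomorphic to a closed disk.

\emph{Boundary points belong to $W^s(0)$.} Let $z\in\partial\A\subset\A$. The sets $T^{-n}(U)$ are open subsets of $\A$, so the orbit of $z$ never enters $U$. As it tends to the origin, for all large $n$ we have $0\le y_n\le3u_n^d$, and therefore
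\[
|u_{n+1}|=|2y_n-3u_n^d|\le3u_n^d\le|u_n|/2 .
\]
Thus $u_n$ and $y_n$ are $O(2^{-n})$, and $z\in W^s(0)$ by \eqref{eq:Ws}.

\emph{Interior points do not belong to $W^s(0)$.} Let $z\in\Int\A$. Since $\A\subset\{y\ge0\}$, we have $z\ne0$ and hence $z_1\neq0$. By \eqref{eq:parabola} this forces $y_1>0$. Let $G$ be an inverse branch with $G(z_1)=z$. By continuity, $G(z_1/\lambda)\in\A$ for some $\lambda\in(0,1)$, that is, $z_1\in\lambda K$.

The set $\lambda K$ is forward invariant. Indeed, for $(x,y)\in K$, Proposition \ref{prop:convex} gives
\[
T(\lambda x,\lambda y)=\lambda\Big[(1-\lambda^{d-1})\,(y,y)+\lambda^{d-1}\,T(x,y)\Big]\in\lambda K .
\]
So for every $n\ge1$ we may apply \eqref{eq:parabola} to $z_n/\lambda$. We obtain $2u_n^d\le\lambda^{d-1}y_n$, that is,
\[
y_{n+1}\ge(1-\lambda^{d-1})\,y_n .
\]
As $y_1>0$, the orbit is not $O(\theta^n)$ for $\theta<1-\lambda^{d-1}$, and $z\notin W^s(0)$ by \eqref{eq:Ws}.

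Since $W^s(0)\subset\A$, we conclude that $\partial\A=W^s(0)$.
\end{proof}

\section{Proof of Theorem A(b): The case $d$ odd and $a=1$}\label{sec:b}

We begin with a square contained in the basin. Next we show that the unstable manifold of the two-cycle meets the basin and that its stable manifold is unbounded. Let $\|(x,y)\|=\max(|x|,|y|)$.

\begin{proposition}\label{prop:square}
The basin $\A$ contains $B=[-1/3,1/3]^2$, and it is open and simply connected.
\end{proposition}

\begin{proof}
Let $z=(x,y)\in B$ and $\kappa=u^{d-1}\in[0,4/9]$. Then
\[
T(z)=\big((1-\kappa)\,y+\kappa\,(-x),\ \ (1-2\kappa)\,y+2\kappa\,(-x)\big).
\]
If $u\ne0$, both coordinates lie strictly between $y$ and $-x$, so $\|T(z)\|<\|z\|$. If $u=0$, then $T(z)=(y,y)$ has the same norm as $z$, and $u_1\ne0$ unless $z=0$. Hence $T$ does not increase the norm on $B$, and $\|T^2(z)\|<\|z\|$ on $B\setminus\{0\}$. Along an orbit in $B$ the norm converges, so any accumulation point $\zeta$ satisfies $\|T^2(\zeta)\|=\|\zeta\|$. Thus $\zeta=0$, and $B\subset\A$.

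Since $T$ is a homeomorphism and $T(\Int B)\subset\Int B$, the basin is the increasing union of the open disks $T^{-n}(\Int B)$. So it is open and simply connected.
\end{proof}

The points $p_0=(0,1)$ and $p_1=(0,-1)$ form a two-cycle of $T$. It is convenient to work with the homeomorphism $F=-T$, which fixes them. As $T$ is odd, $F^n=(-1)^nT^n$. Therefore $F(\A)=\A=-\A$, and the stable manifold of the cycle is $W\cup(-W)$, where
\[
W=\{z\mid F^n(z)\to p_0\}.
\]
Writing $(x',y')=F(x,y)=(u^d-y,\,2u^d-y)$, we have
\begin{equation}\label{eq:F}
x'=x+(u^d-u),\qquad y'=y+2x'.
\end{equation}

The matrix
\[
DF(p_0)=DF(p_1)=\begin{pmatrix}d&d-1\\2d&2d-1\end{pmatrix}
\]
has characteristic polynomial $\mu^2-(3d-1)\mu+d$, which is positive at $0$ and negative at $1$. So its eigenvalues satisfy $0<\mu_-<1<\mu_+$. Since $T^2=F^2$, the cycle is a hyperbolic saddle. The eigenvectors are $(\mu_\pm-1,\,2\mu_\pm)$. Hence \emph{the stable direction has negative slope and the unstable direction has slope greater than $2$}.

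We use the stable manifold and Hartman--Grobman theorems in the following form \cite[Chapter 2]{PdM82}. There is a homeomorphism $h$ from $[-1,1]^2$ onto a neighbourhood of $p_0$, with $h(0,0)=p_0$, such that
\begin{equation}\label{eq:HG}
F(h(\xi,\eta))=h(\mu_-\xi,\mu_+\eta)\qquad\text{whenever }|\mu_+\eta|\le1.
\end{equation}
The sets $W^s_{\rm loc}=h(\{\eta=0\})$ and $W^u_{\rm loc}=h(\{\xi=0\})$ are $C^1$ arcs, tangent at $p_0$ to the stable and unstable directions, and $W=\bigcup_{n\ge0}F^{-n}(W^s_{\rm loc})$.

\begin{lemma}\label{lem:unstable}
The arc $W^u_{\rm loc}$ meets $\A$.
\end{lemma}

\begin{proof}
Consider the wedge $\Lambda=\{x\le0,\ y\le1+2x\}$ and the triangle $D=\Lambda\cap\{u\ge0\}$, whose vertices are $p_0$, $(0,0)$ and $(-1/3,1/3)$. The side $\Lambda\cap\{u=0\}$ of $D$ lies in $B$, hence in $\A$. On $D$ we have $0\le u\le1$ and $y\le1$, so \eqref{eq:F} gives
\begin{equation}\label{eq:D}
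x'\le x\le0,\qquad y'\le1+2x'.
\end{equation}
In particular $F(D)\subset\Lambda$.

The unstable direction has slope greater than $2$, so $W^u_{\rm loc}$ contains an arc $\gamma\subset D$ from $p_0$ to a point $q=(q_x,q_y)$ with $q_x<0$. Suppose that $\gamma$ misses $\A$. If $F^n(\gamma)\subset D$, then $F^{n+1}(\gamma)$ is a connected subset of $\Lambda$ which contains $p_0$ and misses $\Lambda\cap\{u=0\}$. So it is again contained in $D$. By induction, the $F$-orbit of $q$ stays in $D$. By \eqref{eq:D} its first coordinate never exceeds $q_x$, so by \eqref{eq:F} its second coordinate drops by at least $2|q_x|$ at every step. This is impossible, because $D$ is bounded.
\end{proof}

\begin{lemma}\label{lem:stable}
The set $W$ is unbounded.
\end{lemma}

\begin{proof}
Let $Q=\{x\le0,\ y\ge1\}$ and suppose that $(x',y')=F(x,y)\in Q$. Then $u^d=y'-x'\ge1$, so $u^d\ge u$, and \eqref{eq:F} gives
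\[
x\le x',\qquad y=y'+2|x'|.
\]
In particular $(x,y)\in Q$. The stable direction has negative slope, so there is a point $q=(q_x,q_y)\in W^s_{\rm loc}\cap Q$ with $q_x<0$. Its backward $F$-orbit lies in $W\cap Q$, and the second coordinate grows by at least $2|q_x|$ at every step.
\end{proof}

\begin{proof}[Proof of Theorem A(b)]
By Lemma \ref{lem:unstable}, $h(0,\eta)\in\A$ for some $\eta\in[-1,1]$. Let $\xi\in[-1,1]$. By \eqref{eq:HG},
\[
F^n\big(h(\xi,\mu_+^{-n}\eta)\big)=h(\mu_-^n\xi,\eta)\longrightarrow h(0,\eta).
\]
Since $\A$ is open and invariant, $h(\xi,\mu_+^{-n}\eta)\in\A$ for large $n$. Letting $n\to\infty$ we get $h(\xi,0)\in\overline{\A}$. Thus $W^s_{\rm loc}\subset\overline{\A}$. The set $\overline\A$ is invariant under $F^{-1}$ and under $z\mapsto-z$, so it contains $W\cup(-W)$. No point of $W\cup(-W)$ is attracted to the origin. Therefore the stable manifold of the cycle, including $p_0$ and $p_1$, lies in $\partial\A$. By Lemma \ref{lem:stable}, $\A$ is unbounded, and Proposition \ref{prop:square} gives the remaining assertions.
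\end{proof}

\section{Proof of Theorem A(c): The case $d$ odd and $a=-1$}\label{sec:c}

Now \eqref{eq:rec} reads
\[
u_{n+1}=2y_n+3u_n^d,\qquad y_{n+1}=y_n+2u_n^d .
\]
The open sectors $P=\{u>0,\ y>0\}$ and $-P$ are forward invariant, and $|y_n|$ increases along the orbits in them. Hence the sets $P_\pm=\bigcup_{n\ge0}T^{-n}(\pm P)$ are open, disjoint from each other, and disjoint from $\A$. Let
\[
N=\R^2\setminus(P_+\cup P_-)=\{z\mid u_ny_n\le0\ \text{ for all }n\ge0\}.
\]

\begin{lemma}\label{lem:N}
We have $N\subset W^s(0)$.
\end{lemma}

\begin{proof}
Let $z\in N$. For every $n\ge0$,
\[
(2y_n+3u_n^d)(y_n+2u_n^d)=u_{n+1}y_{n+1}\le0,
\]
so $u_n^d=-\tau_ny_n$ for some $\tau_n\in[1/2,2/3]$. Consequently
\[
|y_{n+1}|=|1-2\tau_n|\,|y_n|\le|y_n|/3,\qquad |u_{n+1}|=|2-3\tau_n|\,|y_n|\le|y_n|/2 .
\]
Thus $z_n=O(3^{-n})$, and \eqref{eq:Ws} applies.
\end{proof}

\begin{proof}[Proof of Theorem A(c)]
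We have $\A\subset N\subset W^s(0)\subset\A$, so the three sets coincide. Fix $c\in\R$. A point of the line $\{u=c\}$ is mapped into $P$ if $y$ is large and positive, and into $-P$ if $y$ is large and negative. The line is connected, so the disjoint open sets $P_+$ and $P_-$ cannot cover it, and it meets $N=\A$. Since $c$ is arbitrary, $\A$ is unbounded.
\end{proof}

\begin{thebibliography}{FGJ24b}

\bibitem[BF18]{BF18}
E.~Bedford and P.~Frigge.
\newblock The secant method for root finding, viewed as a dynamical system.
\newblock {\em Dolomites Res. Notes Approx.}, 11:122--129, 2018.

\bibitem[FGJ24a]{FGJ24a}
E.~Fontich, A.~Garijo, and X.~Jarque.
\newblock On the basin of attraction of a critical three-cycle of a model for the secant map.
\newblock {\em Discrete Contin. Dyn. Syst.}, published online 2024. arXiv:2405.08791.

\bibitem[FGJ24b]{FGJ24b}
E.~Fontich, A.~Garijo, and X.~Jarque.
\newblock Chaotic dynamics at the boundary of a basin of attraction via non-transversal intersections for a non-global smooth diffeomorphism.
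\newblock arXiv:2405.08812, 2024.

\bibitem[GJ19]{GJ19}
A.~Garijo and X.~Jarque.
\newblock Global dynamics of the real secant method.
\newblock {\em Nonlinearity}, 32(11):4557--4578, 2019.

\bibitem[GT91]{GT91}
E.~G. Gilbert and K.~T. Tan.
\newblock Linear systems with state and control constraints: the theory and application of maximal output admissible sets.
\newblock {\em IEEE Trans. Automat. Control}, 36(9):1008--1020, 1991.

\bibitem[HPS77]{HPS77}
M.~W. Hirsch, C.~C. Pugh, and M.~Shub.
\newblock {\em Invariant manifolds}.
\newblock Lecture Notes in Mathematics 583. Springer, 1977.

\bibitem[PdM82]{PdM82}
J.~Palis and W.~de~Melo.
\newblock {\em Geometric theory of dynamical systems: an introduction}.
\newblock Springer, 1982.

\end{thebibliography}

\end{document}
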